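\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\A}{\mathcal A}
\newcommand{\CC}{\mathcal C}
\newcommand{\DD}{\mathcal D}
\newcommand{\GG}{\mathcal G}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\G}{\varGamma}
\newcommand{\gd}{\varGamma^{\wedge}}
\newcommand{\gl}{\varGamma^{\wedge}_{\mathrm L}}
\newcommand{\gr}{\varGamma^{\wedge}_{\mathrm R}}
\newcommand{\gi}{\varGamma^{\wedge}_{\mathrm{Inv}}}
\newcommand{\gik}{\varGamma^{\wedge k}_{\mathrm{Inv}}}
\newcommand{\dl}{\Delta_{\mathrm L}}
\newcommand{\dr}{\Delta_{\mathrm R}}
\newcommand{\il}{\iota^{\mathrm L}}
\newcommand{\ir}{\iota^{\mathrm R}}
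\newcommand{\dd}{\mathrm d}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ot}{\otimes}
\newcommand{\ota}{\otimes_{\A}}
\newcommand{\ve}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\GL}{\mathrm{GL}_q}
\newcommand{\SL}{\mathrm{SL}_q}
\newcommand{\OO}{\mathrm{O}_q}
\newcommand{\SO}{\mathrm{SO}_q}
\newcommand{\Sp}{\mathrm{Sp}_q}

\title{Short proofs of the de Rham and Hodge theorems\\ for quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Heckenberger and Sch\"uler reduced the de Rham cohomology of the
$N^2$-dimensional bicovariant calculi on the quantum groups of types A, B, C
and D to invariant subcomplexes, and obtained a Hodge decomposition in type A.
We give short proofs of both theorems, including the disconnected cases. The
first follows from Cartan's formula and the equation $\ell^+=\ell^-$, which
detects closed functions. No metric or Laplacian is needed for it, and every
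value of the parameter $z$ is covered. The second rests on the fact that in
type A the antipode multiplies coinvariant $k$-forms by $(-1)^k$.
\end{abstract}

\section{Introduction}

Two classical arguments compute the cohomology of a compact connected Lie
group, cf.\ \cite{CE}. Translations act trivially on cohomology, so only
bi-invariant forms contribute. Inversion multiplies a bi-invariant $k$-form by
$(-1)^k$, so every such form is closed.

For Woronowicz' calculi \cite{Wor} on the standard quantum groups, the
corresponding results are the two main theorems of Heckenberger and Sch\"uler
\cite{HS}, stated below as Theorems \ref{t-co} and \ref{t-hodge}. Their proof
of the first diagonalises the Laplace--Beltrami operator of \cite{Heck} and
decides, series by series, which eigenvalues vanish. Their proof of the second
adds a duality between two calculi, an isomorphism between these calculi, a
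dimension count, and Sch\"uler's theorem \cite{Sch} that coinvariant forms are
closed in type A. The last of these comes from the representation theory of
Hecke algebras.

The closest later work known to us is by Beggs and Brzezi\'nski \cite{BB}.
They show that left-coinvariant forms compute the cohomology of any
cosemisimple Hopf algebra whose closed functions are constant. They observe
that this gives part of Theorem \ref{t-co} once that hypothesis is known. They
do not verify the hypothesis, they note that their theorem does not yield the
disconnected case $\OO(2n+1)$, and they do not treat the Hodge decomposition.

In this paper both theorems are proved by the two classical arguments. All of
Theorem \ref{t-co} comes from three short lemmas. Cartan's formula shows that
an isotypic component is acyclic unless its matrix coefficients are closed.
These coefficients are closed exactly when the matrices $\ell^+$ and $\ell^-$
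agree on them, and the diagonal entries decide when that happens. For Theorem
\ref{t-hodge} we express the codifferentials through the coproduct. The
Laplacian is then another instance of Cartan's formula, and the Hodge sum is
direct because $\partial^2=0$. Finally, we show that the antipode acts by
$(-1)^k$ on coinvariant $k$-forms. This makes both $\dd$ and $\partial$ vanish
on them, and so replaces Sch\"uler's theorem together with the duality
argument. No result of \cite{HS} or \cite{BB} is assumed.

Several ingredients are known. The Hopf algebra structure on forms is due to
Brzezi\'nski \cite{Brz}. Cartan's formula on quantum groups, and the
construction of inner derivations from the coproduct, appear in
\cite{SWZ,Vla}; see also \cite{Maj} for contractions defined by a coproduct.
Lemma \ref{l-acyclic} is a version of \cite[Proposition 2.2]{BB} at the level
of cochains. The isotypic decomposition and the formula in Proposition
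\ref{p-lap} are from \cite{HS}. The shuffle formula for the coproduct, the
formula for the antipode in terms of the longest braid, and the evaluation of a
Casimir element on an extremal weight vector are standard. Our contribution is
the short route to the full statements, in particular Lemma \ref{l-const} and
the use of the antipode in Section \ref{s-hodge}.

Section \ref{s-pre} contains the definitions and all facts that we quote.
Section \ref{s-main} states the theorems. The first is proved in Section
\ref{s-cartan}, and the second in Sections \ref{s-lap} and \ref{s-hodge}.

As in \cite{HS}, the ground field is $\C$ and $q$ is transcendental. We take
$N\ge2$ in type A and $N\ge3$ otherwise. Coactions are written
$\dl\rho=\rho_{(-1)}\ot\rho_{(0)}$ and $\dr\rho=\rho_{(0)}\ot\rho_{(1)}$. For a
functional $f$ we put $f*\rho=\rho_{(0)}f(\rho_{(1)})$ and
$\rho*f=f(\rho_{(-1)})\rho_{(0)}$. Products of forms are written by
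juxtaposition, and $H$ denotes cohomology with respect to $\dd$.

\section{Preliminaries}\label{s-pre}

\subsection*{Exterior algebras}
Let $\G$ be a Hopf bimodule over a Hopf algebra $\A$ with bijective antipode.
The subscripts L, R and Inv denote left-coinvariant, right-coinvariant and
(two-sided) coinvariant elements. The braiding $\sigma$ is the Hopf bimodule
automorphism of $\G\ota\G$ determined by
\begin{equation}\label{e-flip}
\sigma(\xi\ota\zeta)=\zeta\ota\xi,\qquad
\xi\in\G_{\mathrm L},\ \zeta\in\G_{\mathrm R}.
\end{equation}
These tensors generate $\G\ota\G$ as a left module. Woronowicz' algebra $\gd$
is the quotient of the tensor algebra $\G^\ot$ over $\A$ by the kernels of the
antisymmetrisers $A_k=\sum_{\pi\in \mathrm S_k}\mathrm{sgn}(\pi)\sigma_\pi$.
Both $\G^\ot$ and $\gd$ are graded super Hopf algebras with $\A$ in degree zero
and
\begin{equation}\label{e-hopf}
\Delta\xi=\dl\xi+\dr\xi,\qquad
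S\xi=-S(\xi_{(-1)})\xi_{(0)}S(\xi_{(1)}),\qquad \xi\in\G;
\end{equation}
see \cite{Brz} and \cite[Propositions 13.7 and 13.10]{KS}. On $k$-forms, the
components of $\Delta$ of bidegrees $(0,k)$ and $(k,0)$ are $\dl$ and $\dr$.
The antipode reverses products and coproducts, with the Koszul sign.

\subsection*{Quantum groups}
From now on $\A$ is the coordinate algebra of $\GL(N)$, $\SL(N)$, $\OO(N)$,
$\SO(N)$ or $\Sp(N)$, with fundamental corepresentation $u$ and matrix $\hat R$
as in \cite{FRT}. The quantum determinant is $\DD$. It satisfies $\DD^2=1$ for
$\OO(N)$, and we put $\DD=1$ for $\SL(N)$, $\SO(N)$ and $\Sp(N)$. There are
nonzero numbers $d_i$ with $S^2(u^i_j)=d_i^{-1}d_ju^i_j$. In type A they are
$d_i=q^{N+1-2i}$.

The algebra $\A$ is cosemisimple, and its irreducible corepresentations
$u^\lambda$ have the same labels and weights as those of the classical group;
see \cite[Theorems 11.22 and 11.51]{KS} and \cite{Hay}. Let $\CC(\lambda)$ be
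the simple coalgebra spanned by the entries of $u^\lambda$. Each $u^\lambda$
lies in some $u^{\ot p}$, or for $\GL(N)$ in some $u^{\ot(p+rN)}\ot\DD^{-r}$,
and we call $p$ its degree. We write weights as $\nu=(\nu_1,\dots,\nu_N)$. In
type A we have $|\nu|:=\sum\nu_i=p$, and $\lambda$ stands for the highest
weight. In the other types $\nu_{N+1-i}=-\nu_i$.

Fix nonzero numbers $x,y$. Their $N$th powers must equal $q$ for $\SL(N)$,
their squares must equal $1$ in types B, C and D, and both must equal $1$ for
$\SO(2n+1)$. Put $z=xy$. The representations $\ell^\pm$ of $\A$ are defined by
\[
\ell^{+i}_j(u^m_n)=x^{-1}\hat R^{im}_{nj},\qquad
\ell^{-i}_j(u^m_n)=y(\hat R^{-1})^{im}_{nj}.
\]
The matrix $\ell^+$ is upper triangular and $\ell^-$ is lower triangular. Their
inverses are $S(\ell^+)$ and $S(\ell^-)$. Off-diagonal entries of $\ell^+$
strictly lower weights, and those of $\ell^-$ strictly raise them. On a vector
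$v$ of weight $\nu$ and degree $p$,
\begin{equation}\label{e-diag}
\ell^{+i}_i*v=x^{-p}q^{\nu_i}v,\qquad \ell^{-i}_i*v=y^{p}q^{-\nu_i}v.
\end{equation}

\subsection*{The differential calculi}
For $\tau\in\{+,-\}$, the first order calculus $\G=\G_{\tau,z}$ has a
left-coinvariant basis $\omega^\tau_{ij}$, $1\le i,j\le N$. Its right
corepresentation is $u\ot u^{\mathrm c}$ for $\tau=+$ and
$u^{\mathrm{cc}}\ot u^{\mathrm c}$ for $\tau=-$, where ${\mathrm c}$ denotes
the contragredient. The right adjoint actions are
\[
\omega^+_{ij}\triangleleft a=\sum_{k,l}
\bigl(S(\ell^{-k}_i)\ell^{+j}_l\bigr)(a)\,\omega^+_{kl},\qquad
\omega^-_{ij}\triangleleft a=\sum_{k,l}
\bigl(S^{-1}(\ell^{+k}_i)\ell^{-j}_l\bigr)(a)\,\omega^-_{kl}.
\]
The forms $\theta^+=\sum_i\omega^+_{ii}$ and
$\theta^-=\sum_id_i^{-1}\omega^-_{ii}$ are coinvariant. With
$\theta=\theta^\tau$, the differential of a $k$-form is
$\dd\rho=\theta\rho-(-1)^k\rho\theta$. On functions this gives
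$\dd a=\sum_{i,j}(X^\tau_{ij}*a)\,\omega^\tau_{ij}$, where
\begin{equation}\label{e-X}
X^+_{ij}=\bigl(S(\ell^-)\ell^+-I\bigr)^i_j,\qquad
X^-_{ij}=d_i^{-1}\bigl(S(\ell^+)\ell^--I\bigr)^i_j .
\end{equation}

Let $\gd(\lambda,\mu)$ be the space of forms whose left and right coactions
have coefficients in $\CC(\lambda)$ and $\CC(\mu)$, respectively.
Cosemisimplicity gives
\begin{equation}\label{e-blocks}
\gd=\bigoplus_{\lambda,\mu}\gd(\lambda,\mu).
\end{equation}
Every bicomodule map, in particular $\dd$, preserves these blocks. The blocks
with $\lambda=\one$ (the trivial corepresentation) make up $\gl$, those with
$\mu=\one$ make up $\gr$, and $\gi=\gd(\one,\one)$.

In type A we also use the matrix of the braiding, obtained by inserting the
action and coaction into its definition \cite[Section 2]{Sch}. In a suitable
basis of $\G_{\mathrm L}\cong\C^N\ot\C^N$,
\[
\sigma=\acute R_{23}\,\check R_{12}^{-\tau}\hat R_{34}^{\tau}\,
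\acute R_{23}^{-1},\qquad
\check R^{ab}_{rs}=\hat R^{sr}_{ba},\quad
\acute R^{ab}_{rs}=(\hat R^\tau)^{ra}_{sb}.
\]
Thus the entries of $\sigma$ are rational functions of $q$ over $\mathbb Q$,
regular at $q=1$, where $\sigma$ becomes the flip. Both $\hat R$ and $\check R$
are diagonalisable with eigenvalues $q$ and $-q^{-1}$, so
\begin{equation}\label{e-cubic}
(\sigma-1)(\sigma+q^2)(\sigma+q^{-2})=0.
\end{equation}

\subsection*{Codifferentials and Laplace--Beltrami operators}
By \cite[Lemma 3.1]{Heck}, the formulas
\begin{equation}\label{e-metric}
g(\omega^+_{ij},\omega^-_{kl})=d_i^{-1}d_j\delta_{jk}\delta_{il},\qquad
g(\omega^-_{ij},\omega^+_{kl})=\delta_{jk}\delta_{il}
\end{equation}
define Hopf bimodule maps $g\colon\G_{\pm,z}\ota\G_{\mp,z}\to\A$. Put
$\eta=\theta^{-\tau}$, and let $\alpha(\xi)=g(\xi,\eta)$ and
$\beta(\xi)=g(\eta,\xi)$ for $\xi\in\G$. Define
\[
B^\pm_{k-1,1}=\sum_{i=1}^k(-1)^{k-i}
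\sigma_{k-1}^{\pm1}\cdots\sigma_i^{\pm1},\qquad
B^\pm_{1,k-1}=\sum_{i=1}^k(-1)^{i-1}
\sigma_1^{\pm1}\cdots\sigma_{i-1}^{\pm1}.
\]
The contractions of a $k$-form $\rho$ with $\eta$ are
\[
\langle\rho,\eta\rangle_\pm=(\id\ot\alpha)B^\pm_{k-1,1}\rho,\qquad
\langle\eta,\rho\rangle_\pm=(\beta\ot\id)B^\pm_{1,k-1}\rho ,
\]
and they are zero for $k=0$. They are bicomodule maps. The codifferentials and
Laplace--Beltrami operators of \cite{HS} are
\[
\partial^\pm\rho=\langle\rho,\eta\rangle_\pm
+(-1)^k\langle\eta,\rho\rangle_\pm,\qquad
L^\pm=\partial^\pm\dd-\dd\partial^\pm .
\]
The elements of $\ker L^\pm$ are called harmonic.

\section{Main Results}\label{s-main}

For highest weights $\lambda,\mu$ in type A, put
\begin{equation}\label{e-E}
E^\tau_\lambda=z^{-\tau|\lambda|}\sum_{i=1}^Nq^{\tau(2\lambda_i+N+1-2i)}-[N],
\qquad F_{\lambda\mu}=E^-_\lambda+E^+_\mu,
\end{equation}
where $[N]=\sum_iq^{N+1-2i}$. For $\GL(N)$ the parameter $z$ is
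\emph{regular} if $F_{\lambda\mu}\ne0$ unless $\lambda=\mu=0$. This is the
definition of \cite{HS}. There $F_{\lambda\mu}$ is a sum over boxes, and
summing the geometric series in each row gives \eqref{e-E}. Since
$F_{0,(n^N)}=[N]((q^2z^{-N})^n-1)$, regularity implies that $z^Nq^{-2}$ is not
a root of unity.

\begin{theorem}\label{t-co}
Let $\G=\G_{\tau,z}$.

{\rm(a)} For $\SL(N)$, $\SO(N)$ and $\Sp(N)$, the inclusions induce
isomorphisms
\[
H(\gd)\cong H(\gl)\cong H(\gr)\cong H(\gi).
\]
The same holds for $\GL(N)$ if $z^Nq^{-2}$ is not a root of unity, and in
particular if $z$ is regular.

{\rm(b)} For $\GL(N)$ with $z^Nq^{-2}$ a primitive $m$th root of unity,
\[
H(\gd)\cong\C[\DD^m,\DD^{-m}]\ot H(\gi).
\]
For $\OO(2n+1)$ we have $H(\gd)\cong H(\gi)\oplus H(\DD\gi)$, where the last
summand is $\DD H(\gi)$ if $z=1$ and zero if $z=-1$. In all these cases
$H(\gl)\cong H(\gr)\cong H(\gi)$.

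{\rm(c)} For $\OO(2n)$,
\begin{align*}
H(\gd)&\cong H(\gi)\oplus\DD H(\gi)\oplus H(\gd(\one,\DD))
\oplus H(\gd(\DD,\one)),\\
H(\gl)&\cong H(\gi)\oplus H(\gd(\one,\DD)),\\
H(\gr)&\cong H(\gi)\oplus H(\gd(\DD,\one)).
\end{align*}
\end{theorem}

\begin{theorem}\label{t-hodge}
Let $\G=\G_{\tau,z}$ over $\SL(N)$, or over $\GL(N)$ with $z$ regular. For
every $k\ge0$ and either sign,
\[
\G^{\wedge k}=\dd\G^{\wedge(k-1)}\oplus\partial^\pm\G^{\wedge(k+1)}\oplus\gik .
\]
Moreover $\ker L^+=\ker L^-=\gi$. Every coinvariant form is closed, and the
inclusion induces isomorphisms of graded algebras $\gi=H(\gi)\cong H(\gd)$.
\end{theorem}

\begin{remark}
Part (a) of Theorem \ref{t-co} is slightly stronger than in \cite{HS}, where
$z$ is assumed regular. Parts (a) and (b) together now cover all $z\ne0$ for
$\GL(N)$.
\end{remark}

\section{Cartan's formula and closed functions}\label{s-cartan}

Let $f$ be a linear functional on $\G$, extended by zero to the other degrees
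of $\gd$. For a $k$-form $\rho$ define
\[
\il_f\rho=(f\ot\id)\Delta\rho,\qquad
\ir_f\rho=(-1)^{k-1}(\id\ot f)\Delta\rho .
\]

\begin{lemma}[Cartan's formula]\label{l-cartan}
We have $(\dd\il_f+\il_f\dd)\rho=\rho*(f\circ\dd)$ and
$(\dd\ir_f+\ir_f\dd)\rho=(f\circ\dd)*\rho$.
\end{lemma}

\begin{proof}
The coproduct is multiplicative and $\Delta\theta=\theta\ot1+1\ot\theta$.
Hence, if $\Delta\rho=\sum\rho'\ot\rho''$ with homogeneous terms, then
\[
\Delta\dd\rho=\sum\dd\rho'\ot\rho''+(-1)^{\deg\rho'}\rho'\ot\dd\rho''.
\]
Apply $f\ot\id$ for the first formula and $(-1)^k\,\id\ot f$ for the second.
\end{proof}

\begin{lemma}\label{l-acyclic}
The complex $\gd(\lambda,\mu)$ is acyclic unless $\dd$ vanishes on both
$\CC(\lambda)$ and $\CC(\mu)$.
\end{lemma}

\begin{proof}
Suppose $\dd\CC(\lambda)\ne0$. The kernel of $\dd$ on $\CC(\lambda)$ is a
sub-bicomodule, that is, a subcoalgebra. It is zero because $\CC(\lambda)$ is
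simple. So we can choose $f$ with $f\circ\dd=\ve$ on $\CC(\lambda)$. By Lemma
\ref{l-cartan}, every closed $\rho\in\gd(\lambda,\mu)$ equals $\dd\il_f\rho$.
Projecting $\il_f\rho$ to the block gives a primitive in $\gd(\lambda,\mu)$.
If $\dd\CC(\mu)\ne0$, use $\ir_f$ instead.
\end{proof}

\begin{lemma}\label{l-const}
We have $\dd\CC(\lambda)=0$ if and only if $u^\lambda$ belongs to the following
group $\GG$ of group-like elements:
\[
\GG=\begin{cases}
\{\DD^n: n\in\Z,\ z^{nN}=q^{2n}\}&\text{for }\GL(N),\\
\{1,\DD\}&\text{for }\OO(N)\text{ with }z^N=1,\\
\{1\}&\text{otherwise.}
\end{cases}
\]
\end{lemma}

\begin{proof}
Restriction of functionals to a subcoalgebra is multiplicative. Hence, by
\eqref{e-X} and for either $\tau$,
\[
\dd\CC(\lambda)=0\quad\Longleftrightarrow\quad
\ell^+=\ell^-\ \text{ on }\CC(\lambda).
\]
By \eqref{e-diag}, the diagonal part of this condition says that
$q^{2\nu_i}=z^p$ for all $i$ and all weights $\nu$ of $u^\lambda$. It forces
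$\nu_1=\dots=\nu_N$. So the only weight is $(p/N,\dots,p/N)$ in type A, and $0$
in the other types. As for the classical groups, $u^\lambda$ is then a power of
$\DD$. On a one-dimensional corepresentation the off-diagonal entries vanish,
so the diagonal condition is also sufficient. It reads $q^{2n}=z^{nN}$ for
$\DD^n$ over $\GL(N)$, and $1=z^N$ for $\DD$ over $\OO(N)$.
\end{proof}

\subsection*{Proof of Theorem \ref{t-co}}
By \eqref{e-blocks} and the last two lemmas, the inclusions of blocks give
\begin{equation}\label{e-red}
\begin{gathered}
H(\gd)=\bigoplus_{\gamma,\gamma'\in\GG}H(\gd(\gamma,\gamma')),\\
H(\gl)=\bigoplus_{\gamma\in\GG}H(\gd(\one,\gamma)),\qquad
H(\gr)=\bigoplus_{\gamma\in\GG}H(\gd(\gamma,\one)).
\end{gathered}
\end{equation}
For any group-like $\gamma$ we have $\gd(\gamma,\gamma)=\gamma\gi$. If
$\gamma\in\GG$, multiplication by $\gamma$ commutes with $\dd$, so this block
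has cohomology $\gamma H(\gi)$. If $\gamma\notin\GG$, the block is acyclic. In
case (a) we have $\GG=\{1\}$, and in case (c) we have $\GG=\{1,\DD\}$, so both
cases are proved.

For (b) it remains to show that $\gd(\gamma,\gamma')=0$ when
$\gamma\ne\gamma'$ are powers of $\DD$. Let $c$ be the character of $\A$ with
$c(u^i_j)=t\delta_{ij}$, where $t=2$ for $\GL(N)$ and $t=-1$ for $\OO(2n+1)$.
The algebra automorphisms $\rho\mapsto c*\rho$ and $\rho\mapsto\rho*c$ of $\gd$
agree on $\A$ and fix every $\omega^\tau_{ij}$, so they are equal. Therefore
$\gd(\gamma,\gamma')\ne0$ implies $c(\gamma)=c(\gamma')$. As $c(\DD)=t^N$, this
means $\gamma=\gamma'$. \qed

\section{Laplace--Beltrami operators}\label{s-lap}

For the rest of the paper we are in type A, with $z$ arbitrary until the last
subsection. Put $\phi=\ve\circ\alpha$ and $\psi=\ve\circ\beta$. Since $g$ is a
Hopf bimodule map, for $a\in\A$ and $\xi\in\G$ we have
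\begin{equation}\label{e-phi}
\begin{aligned}
\phi(a\xi)&=\ve(a)\phi(\xi),&\qquad
\alpha(\xi)&=\xi_{(-1)}\phi(\xi_{(0)})=\phi(\xi_{(0)})\xi_{(1)},\\
\psi(\xi a)&=\psi(\xi)\ve(a),&
\beta(\xi)&=\xi_{(-1)}\psi(\xi_{(0)})=\psi(\xi_{(0)})\xi_{(1)}.
\end{aligned}
\end{equation}
By \eqref{e-metric}, $\phi$ and $\psi$ agree on $\G_{\mathrm L}$. Their value
is $d_i^{-1}\delta_{ij}$ on $\omega^+_{ij}$ and $\delta_{ij}$ on
$\omega^-_{ij}$.

\begin{lemma}\label{l-codiff}
On $k$-forms, $\partial^\pm=(-1)^{k-1}\delta^\pm$, where
$\delta^+=\ir_\phi-\il_\psi$ and $\delta^-=\il_\phi-\ir_\psi$. Moreover
$(\partial^\pm)^2=0$.
\end{lemma}

\begin{proof}
We compute in $\G^\ot$. Write $\dr\cdot\dl$ for the map
$v\ota v'\mapsto\dr(v)\dl(v')$, and define $\dl\cdot\dr$ likewise. On
$\G\ota\G$,
\[
\dl\cdot\dr=-(\dr\cdot\dl)\sigma,
\]
because both sides are left linear via $\Delta$ and send the tensor in
\eqref{e-flip} to $-\zeta\ot\xi$. Now expand
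$\Delta(\xi_1\cdots\xi_k)=\prod_i(\dl\xi_i+\dr\xi_i)$. A term of bidegree
$(k-1,1)$ has one factor $\dl$, and a term of bidegree $(1,k-1)$ has one factor
$\dr$. Moving this factor to either end by the rule above gives
\begin{align*}
\Delta_{k-1,1}&=(\dr\cdot\dl)B^+_{k-1,1}=(\dl\cdot\dr)B^-_{1,k-1},\\
\Delta_{1,k-1}&=(\dr\cdot\dl)B^+_{1,k-1}=(\dl\cdot\dr)B^-_{k-1,1},
\end{align*}
where the image of $B^\pm_{i,j}$ is read in $\G^{\ot i}\ota\G^{\ot j}$. For
$v\in\G^{\ot(k-1)}$ and $\xi\in\G$, equations \eqref{e-phi} give
\begin{align*}
(\id\ot\phi)(\dr v\,\dl\xi)&=v\alpha(\xi),&
(\id\ot\psi)(\dl\xi\,\dr v)&=(-1)^{k-1}\beta(\xi)v,\\
(\psi\ot\id)(\dr\xi\,\dl v)&=\beta(\xi)v,&
(\phi\ot\id)(\dl v\,\dr\xi)&=(-1)^{k-1}v\alpha(\xi).
\end{align*}
Consequently
\begin{equation}\label{e-ctr}
\begin{aligned}
\langle\rho,\eta\rangle_+&=(-1)^{k-1}\ir_\phi\rho,&\qquad
\langle\eta,\rho\rangle_-&=\ir_\psi\rho,\\
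\langle\eta,\rho\rangle_+&=\il_\psi\rho,&
\langle\rho,\eta\rangle_-&=(-1)^{k-1}\il_\phi\rho .
\end{aligned}
\end{equation}
This proves the first assertion.

By coassociativity, any $\il_f$ anticommutes with any $\ir_{f'}$, and
$(\il_f)^2=(\ir_f)^2=0$ whenever $(f\ot f)\Delta=0$. So it suffices to check
this last equation for $f=\phi$ and $f=\psi$. For $\xi,\zeta\in\G$,
\[
\Delta_{1,1}(\xi\zeta)=\xi_{(0)}\zeta_{(-1)}\ot\xi_{(1)}\zeta_{(0)}
-\xi_{(-1)}\zeta_{(0)}\ot\xi_{(0)}\zeta_{(1)}.
\]
By \eqref{e-phi}, $\phi\ot\phi$ sends both tensors to
$\phi(\xi\alpha(\zeta))$, and $\psi\ot\psi$ sends both to
$\psi(\beta(\xi)\zeta)$.
\end{proof}

\begin{proposition}\label{p-lap}
On the $k$-forms in $\gd(\lambda,\mu)$, the operator
$(-1)^kL^\pm=\dd\delta^\pm+\delta^\pm\dd$ is the scalar
$E^{\mp\tau}_\lambda+E^{\pm\tau}_\mu$. This scalar is $F_{\lambda\mu}$ or
$F_{\mu\lambda}$.
\end{proposition}

\begin{proof}
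By \eqref{e-X}, the restriction of $\phi\circ\dd$ to $\A$ is
\[
C^\tau:=\sum_id_i^{-1}\bigl(S(\ell^{-\tau})\ell^\tau-I\bigr)^i_i .
\]
The same calculation for $\G_{-\tau,z}$ gives
\[
\psi(\dd a)=\ve\bigl(g(\eta,\theta a-a\theta)\bigr)
=-\ve\bigl(g(\eta a-a\eta,\theta)\bigr)=-C^{-\tau}(a).
\]
Lemma \ref{l-cartan} now yields
$(\dd\delta^\pm+\delta^\pm\dd)\rho=\rho*C^{\mp\tau}+C^{\pm\tau}*\rho$.

Taking $\xi=\dd a$ in \eqref{e-phi} shows that $C^\tau*a=a*C^\tau$. By Schur's
lemma, $C^\tau$ is a multiple of $\ve$ on $\CC(\lambda)$. To find the multiple,
apply $C^\tau$ to a lowest weight vector if $\tau=+$, and to a highest weight
vector if $\tau=-$. The off-diagonal entries of $\ell^\tau$ kill this vector,
so \eqref{e-diag} gives
\[
\sum_id_i^{-1}\bigl((z^{-|\lambda|}q^{2\nu_i})^\tau-1\bigr).
\]
Here $\nu_i=\lambda_{N+1-i}$ for $\tau=+$ and $\nu_i=\lambda_i$ for $\tau=-$.
In both cases the sum is $E^\tau_\lambda$.
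\end{proof}

\begin{lemma}\label{l-sl}
For $\SL(N)$, $F_{\lambda\mu}=0$ only if $u^\lambda$ and $u^\mu$ are trivial.
\end{lemma}

\begin{proof}
Here $q^2=z^N$. After multiplication by $q^{N-1}$, the equation
$F_{\lambda\mu}=0$ becomes
\[
\sum_iz^{N(N-i+\mu_i)-|\mu|}+\sum_iz^{N(i-1-\lambda_i)+|\lambda|}
=2\sum_iz^{N(i-1)} .
\]
As $z$ is transcendental, no exponent on the left exceeds $N(N-1)$. The term
$i=1$ of the first sum gives $N\mu_1\le|\mu|$, and the term $i=N$ of the second
gives $|\lambda|\le N\lambda_N$. So $\lambda$ and $\mu$ are constant sequences.
\end{proof}

\section{Proof of Theorem \ref{t-hodge}}\label{s-hodge}

\subsection*{The antipode on coinvariant forms}
The antipode interchanges the two coactions, so it preserves $\gi$. Since
$S\theta=-\theta$, it commutes with $\dd$.

\begin{proposition}\label{p-antipode}
In type A, $S\rho=(-1)^k\rho$ for all $\rho\in\gik$.
\end{proposition}

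\begin{proof}
We may assume $k\ge1$. Let $\pi_0$ be the longest permutation in
$\mathrm S_k$, and put $w=w_k=(-1)^{k(k-1)/2}\sigma_{\pi_0}$. This bicomodule
map commutes with $A_k$, so it acts on $\G^{\wedge k}$.

(a) \emph{We have $S^2=\id$ on $\gi$.} Let $\chi$ be the character of $\A$ with
$\chi(u^i_j)=d_i\delta_{ij}$. The algebra endomorphisms $S^2$ and
$\rho\mapsto\chi*\rho*\chi^{-1}$ of $\gd$ agree on $\A$ and fix $\theta$. They
are equal, because $\A$ and $\theta$ generate $\gd$. The second one fixes
coinvariant forms.

(b) \emph{We have $S=(-1)^kw$ on $\gik$.} Let $\Pi v=v_{(0)}S(v_{(1)})$ be the
projection of $\G^\ot$ onto its right-coinvariant part. It satisfies
$\Pi(va)=\ve(a)\Pi v$. Let $\xi\in\G_{\mathrm L}$ and $v\in\G^{\ot(k-1)}$, and
put $b=\sigma_{k-1}\cdots\sigma_1$. By \eqref{e-flip} and the right linearity
of $b$,
\[
(\Pi v)(\Pi\xi)=\Pi\bigl((\Pi v)\xi\bigr)=\Pi b(\xi\,\Pi v)=\Pi b(\xi v).
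\]
We also have $S\xi=-\Pi\xi$ by \eqref{e-hopf},
$S(\xi v)=(-1)^{k-1}S(v)S(\xi)$, and $w_k=(-1)^{k-1}b(\id\ot w_{k-1})$.
Induction on $k$ gives $S\rho=(-1)^k\Pi w\rho$ for left-coinvariant $\rho$,
first in $\G^\ot$ and then in $\gd$. If $\rho$ is coinvariant, so is $w\rho$,
and $\Pi w\rho=w\rho$.

(c) \emph{The map $1+w$ is injective on $\G^{\wedge k}_{\mathrm L}$.} Put
$W=(\G_{\mathrm L})^{\ot k}$ and $Q_i=(\sigma_i+q^2)(\sigma_i+q^{-2})$. We
claim that
\begin{equation}\label{e-span}
W=(1+w)W+Q_1W+\dots+Q_{k-1}W .
\end{equation}
At $q=1$ we have $Q_i=2(1+s_i)$, where $s_i$ is the flip. The quotient of $W$
by $\sum_iQ_iW$ is then the ordinary exterior power, on which $w=1$. So
\eqref{e-span} holds at $q=1$. Some maximal minor of the matrix
$(1+w,Q_1,\dots,Q_{k-1})$ is therefore a nonzero rational function over
$\mathbb Q$. It does not vanish at a transcendental $q$, which proves the
claim.

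The antisymmetriser $A_k$ has $1-\sigma_i$ as a right factor, so $A_kQ_i=0$ by
\eqref{e-cubic}. Thus \eqref{e-span} shows that $1+w$ is surjective on the
finite-dimensional space $\G^{\wedge k}_{\mathrm L}$, hence injective.

For $\rho\in\gik$, steps (a) and (b) give $(1+w)(1-w)\rho=0$. By (c) we get
$w\rho=\rho$, and (b) finishes the proof.
\end{proof}

\begin{corollary}\label{c-closed}
In type A, the operators $\dd$, $\partial^+$ and $\partial^-$ vanish on $\gi$.
\end{corollary}

\begin{proof}
Let $\rho\in\gik$. Then
$(-1)^k\dd\rho=\dd S\rho=S\dd\rho=(-1)^{k+1}\dd\rho$, so $\dd\rho=0$.

For $a\in\A$ and $\xi\in\G_{\mathrm L}$ we have
$S(a\xi)=-\xi_{(0)}S(\xi_{(1)})S(a)$. Since $\phi=\psi$ on $\G_{\mathrm L}$,
equations \eqref{e-phi} give $\psi\circ S=-\phi$. The antipode reverses the
coproduct, and therefore
\[
\il_\psi S=-S\ir_\phi,\qquad \ir_\psi S=-S\il_\phi .
\]
By \eqref{e-ctr}, $\ir_\phi\rho$ and $\il_\phi\rho$ are coinvariant forms of
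degree $k-1$. Applying the two identities to $\rho$ and using Proposition
\ref{p-antipode}, we obtain $\il_\psi\rho=\ir_\phi\rho$ and
$\ir_\psi\rho=\il_\phi\rho$. These say that $\delta^\pm\rho=0$.
\end{proof}

\subsection*{The decomposition}
Assume the hypotheses of Theorem \ref{t-hodge}, and let $\delta$ be $\delta^+$
or $\delta^-$. Consider a block $M=\gd(\lambda,\mu)$ other than $\gi$. It is
preserved by $\dd$ and $\delta$. By Proposition \ref{p-lap}, the operator
$\dd\delta+\delta\dd$ is a scalar on $M$. The scalar is nonzero, by regularity
for $\GL(N)$ and by Lemma \ref{l-sl} for $\SL(N)$. Hence $M=\dd M+\delta M$,
and $M$ contains no nonzero harmonic form. Since $\dd^2=\delta^2=0$, an element
of $\dd M\cap\delta M$ is killed by $\dd\delta+\delta\dd$ and so is zero. Thus
$M=\dd M\oplus\delta M$.

On the remaining block $\gi$, both $\dd$ and $\delta$ vanish by Corollary
\ref{c-closed}. Summing over all blocks gives the Hodge decomposition and
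$\ker L^\pm=\gi$. Finally $H(\gi)=\gi$, and by Theorem \ref{t-co}(a) the
inclusion of this subalgebra induces an isomorphism onto $H(\gd)$. \qed

\begin{thebibliography}{99}

\bibitem{BB} E.~J. Beggs and T.~Brzezi\'nski, The van Est spectral sequence for
Hopf algebras, \emph{Int. J. Geom. Methods Mod. Phys.} 1 (2004) 33--48;
arXiv:math/0310167.

\bibitem{Brz} T.~Brzezi\'nski, Remarks on bicovariant differential calculi and
exterior Hopf algebras, \emph{Lett. Math. Phys.} 27 (1993) 287--300.

\bibitem{CE} C.~Chevalley and S.~Eilenberg, Cohomology theory of Lie groups and
Lie algebras, \emph{Trans. Amer. Math. Soc.} 63 (1948) 85--124.

\bibitem{Hay} T.~Hayashi, Quantum deformation of classical groups,
\emph{Publ. Res. Inst. Math. Sci.} 28 (1992) 57--81.

\bibitem{Heck} I.~Heckenberger, Hodge and Laplace--Beltrami operators for
bicovariant differential calculi on quantum groups, \emph{Compositio Math.}
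123 (2000) 329--354; arXiv:math/9902130.

\bibitem{HS} I.~Heckenberger and A.~Sch\"uler, De Rham cohomology and Hodge
decomposition for quantum groups, \emph{Proc. London Math. Soc.} (3) 83 (2001)
743--768; arXiv:math/0008195.

\bibitem{KS} A.~Klimyk and K.~Schm\"udgen, \emph{Quantum groups and their
representations}, Springer, Berlin, 1997.

\bibitem{Maj} S.~Majid, Hodge star as braided Fourier transform,
arXiv:1511.00190.

\bibitem{FRT} N.~Yu. Reshetikhin, L.~A. Takhtadzhyan and L.~D. Faddeev,
Quantization of Lie groups and Lie algebras, \emph{Leningrad Math. J.} 1 (1990)
193--225.

\bibitem{Sch} A.~Sch\"uler, Differential Hopf algebras on quantum groups of
type A, \emph{J. Algebra} 214 (1999) 479--518; arXiv:math/9805139.

\bibitem{SWZ} P.~Schupp, P.~Watts and B.~Zumino, Cartan calculus for Hopf
algebras and quantum groups, arXiv:hep-th/9306022.

\bibitem{Vla} A.~A. Vladimirov, Implications of the Hopf algebra properties of
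noncommutative differential calculi, arXiv:q-alg/9609005.

\bibitem{Wor} S.~L. Woronowicz, Differential calculus on compact matrix
pseudogroups (quantum groups), \emph{Comm. Math. Phys.} 122 (1989) 125--170.

\end{thebibliography}
\end{document}
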